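# The quasi-species on a rugged fitness landscape: an exact solution for long sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve Eigen's model, in the limit of large sequence length $d$, on a quenched landscape of bounded independent fitnesses, with or without a master sequence. The mutation rate per sequence and the fitness fluctuations are both of order one. The stationary population has three phases. Beyond the error threshold it is uniform up to an explicit local weight. Around a dominant master sequence it forms a compound geometric cloud. Without such a sequence, and for a power-law upper tail of the fitness distribution, it still localizes around a single point, although no sequence keeps a positive fraction of the population. The quasi-species is then carried by a star with order $d/\ln d$ leaves, whose size and mean fitness we obtain with exact constants. The exponent $\nu_\perp=1$ of the single-peak model survives the disorder, while the transition need not remain of first order.

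## I. Introduction

A population that replicates with errors can retain genetic information only if the copying fidelity is high enough. Eigen's quasi-species model [1] is the standard description of this effect. Its exact solutions mostly depend on a symmetry that reduces the $2^d$ sequences to a few classes.

Galluccio [2] solved the model for a single peak on a flat background. He located the error threshold, found a first-order transition, and showed that the width of the population diverges with exponent $\nu_\perp=1$. He closed by proposing an extension to landscapes that fluctuate from one sequence to the next. Such landscapes have no symmetry, and among their exponentially many neighborhoods are very atypical ones, which may capture the whole population.

Here we carry out this extension for independent fitnesses. We determine the stationary population itself, in total variation or through its distance distribution, as well as its growth rate.

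Section II recalls the model, and Sec. III gives our hypotheses and the theorem. Sections IV and V introduce an effective matrix and two estimates on it. Section VI computes the maximum eigenvalue. Sections VII and VIII compute the eigenvector, and Sec. IX gives the critical behavior. Earlier work is compared with ours in Sec. X.

## II. The quasi-species model and its error threshold

Sequences are points of $\Omega=\{0,1\}^d$, with Hamming distance $|x-y|$. Let $f(x)>0$ be the fitness and $M$ the mutation matrix. A function on $\Omega$ will also denote the corresponding diagonal matrix. The stationary population is the positive eigenvector of the transfer matrix $fM$:

$$fMZ=\lambda_d Z,\qquad \sum_x Z(x)=1. \tag{1}$$

Here $Z$ counts individuals after selection, as in [2]. The equilibrium of Eigen's differential equation is $MZ$, and its mean fitness is $\lambda_d$.

In [2], $f(0)=a>1$ and $f=1$ elsewhere. Replication is exact with probability $q$ and otherwise changes one base. The result is $\lambda_d\to\max\{1,qa\}$, with a geometric distribution of distances from the master sequence when $q>1/a$.

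Kingman's house-of-cards model [3] has no sequence space: every mutant draws a fresh fitness from a fixed law. Its equilibrium may contain an atom at the maximal fitness, called the condensate. We shall recover this equilibrium and find where the condensate sits in $\Omega$.

## III. A solvable rugged model

Let $P$ be the transition matrix of the simple random walk on $\Omega$. Our hypotheses are the following.

1. **Mutations.** For a fixed $q\in(0,1)$,
$$M=q+(1-q)K,\qquad K=k(P),\qquad k(z)=\sum_{j\ge1}k_jz^j .$$
The $k_j$ are fixed probabilities with $k(1)=1$, $k_1>0$, and $k(\theta_0)<\infty$ for some $\theta_0>1$. The model of [2] has $K=P$. Eigen's independent errors at each base correspond to $M=e^{\alpha(P-1)}$ and $q=e^{-\alpha}$.

2. **Landscape.** The $f(x)$, $x\ne0$, are independent with a fixed law on $(0,b]$, where $b$ is the top of the support. The origin has $f(0)=a>0$, and $A=\max\{a,b\}$.

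3. **Tail, used only in part (iii) of the theorem.** The law has a bounded density, and $\Pr(f>b-s)=s^{\gamma+o(1)}$ as $s\downarrow0$, for some $\gamma>1$.

Expectations refer to the law in hypothesis 2. Define

$$g_\lambda=\frac{(1-q)f}{\lambda-qf},\qquad m(\lambda)=\mathbb E\,g_\lambda,\qquad I(y)=\mathbb E\,\frac{y}{y-f},\qquad q_c=1-\frac1{I(A)}. \tag{2}$$

If $I(A)=\infty$, then $q_c=1$. Put

$$\lambda_*=\inf\{\lambda>qA:\ m(\lambda)\le1\},\qquad g_*=g_{\lambda_*},\qquad r=m(\lambda_*).$$

We have $m(qy)=(1-q)(I(y)-1)/q$. Hence for $q<q_c$ one has $r=1$ and $\lambda_*=qy$, where $y>A$ solves $I(y)=1/(1-q)$. For $q>q_c$,

$$\lambda_*=qA,\qquad 1-r=I(A)\,\frac{q-q_c}{q}. \tag{3}$$

**Theorem.** *Almost surely as $d\to\infty$, $\lambda_d\to\lambda_*$ and the following statements hold, with $z\in(0,1]$.*

*(i) Delocalized phase. If $q<q_c$, then*

$$2^{-d}\sum_x\big(2^dZ(x)-g_*(x)\big)^2\to0 .$$

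*In particular $\|Z-2^{-d}g_*\|_1\to0$.*

*(ii) Master phase. If $q>q_c$ and $a>b$, then*

$$\sum_xZ(x)z^{|x|}\to\frac{1-r}{1-rk(z)},\qquad \lambda_d=qa+\frac{(1-q)a(k_2+rk_1^2)+o(1)}{d}. \tag{4}$$

*(iii) Star phase. Let $q>q_c$ and $a\le b$, and assume hypothesis 3. Put*

$$\Delta=\frac{2\ln2}{\gamma}\,\frac d{\ln d},\qquad s_d=(1-q)k_1b\,\frac{\sqrt\Delta}{d}.$$

*Then $\lambda_d=qb+(1+o(1))s_d$. Let $x_0$ be the most frequent sequence, and let $L$ be the set of its neighbors with $f>b-d^{-1/2}\ln^3d$. Then*

$$|L|\sim\Delta,\qquad Z(x_0)\sim\frac{1-r}{\sqrt\Delta},\qquad \sum_{x\in L}\Big|Z(x)-\frac{1-r}{\Delta}\Big|\to0, \tag{5}$$

$$\sum_xZ(x)z^{|x-x_0|}\to\frac{(1-r)z}{1-rk(z)}. \tag{6}$$

*In all three phases, for every continuous $h$,*

$$\sum_xZ(x)h(f(x))\to\mathbb E[g_*h(f)]+(1-r)h(A). \tag{7}$$

The estimates for $a\le b$ are uniform in $a$. They therefore also cover the landscape in which $f(0)$ is drawn like the other fitnesses.

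We write "w.h.p." for probability $1-O(d^{-2})$. For each fixed tolerance we use finitely many such events, so almost sure convergence follows from the Borel–Cantelli lemma. Constants $C$ do not depend on $d$.

## IV. The effective matrix

Equation (1) gives $(\lambda_d-qf)Z=(1-q)fKZ>0$. Hence $\lambda_d>q\max f$, and

$$Z=gKZ,\qquad g=g_{\lambda_d}. \tag{8}$$

The spectral radius $\rho(g_\lambda K)$ equals the Euclidean operator norm $\|g_\lambda^{1/2}Kg_\lambda^{1/2}\|$. It decreases with $\lambda>q\max f$ and equals $1$ at $\lambda_d$. We can therefore locate $\lambda_d$ by comparing this norm with $1$.

We write $K[V]$ for the matrix $K$ applied to a function $V$. The neighbors of $x$ form the set $N(x)$, and $\Omega_R(x)$ is the ball of radius $R$. For $1\le\theta<\theta_0$, put $K_\theta=k(\theta P)$, so that $\theta^{|x-y|}K(x,y)\le K_\theta(x,y)$.

Counting paths gives $P^j(x,y)\le3/d^2$ for $j\ge3$, and also for $j=2$ if $x\neq y$. Consequently $K(x,y)\le1/d$ and $K(x,x)=k_2/d+O(d^{-2})$. For $x\ne y$,

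$$K(x,y)=k_1P(x,y)+O(d^{-2}),\qquad K^2(x,y)\le\frac3{d^2},\qquad \sum_{x'\in N(x)}K(x',y)\le\frac3d. \tag{9}$$

A *field* with bound $G\ge1$ and mean $v$ is a function $V:\Omega\to[0,G]$ whose values away from the origin are i.i.d. with mean $v$. Its value at the origin is arbitrary.

## V. Estimates in the dual and direct spaces

The characters $\chi_S(x)=(-1)^{\sum_{i\in S}x_i}$ diagonalize $P$, with eigenvalues $1-2|S|/d$. Let $\varepsilon=d^{-1/2}\ln d$, and let $\Pi$ project onto the eigenvalues of modulus larger than $\varepsilon$. Disorder averages out on this small subspace. Manai and Warzel [4] use the same device for the quantum random energy model.

**Lemma 1.** *For a field with $G\le d$, w.h.p. $\|\Pi V\Pi-v\Pi\|\le d^{-2}$. Let $V'$ be another such field, possibly dependent on $V$. If $|\varphi|\le c_1$ on $[-1,1]$ and $|\varphi|\le c_2$ on $[-\varepsilon,\varepsilon]$, then w.h.p.*

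$$\|V^{1/2}\varphi(P)V'^{1/2}\|\le c_1\sqrt{(v+d^{-2})(v'+d^{-2})}+c_2\sqrt{GG'}. \tag{10}$$

*Proof.* Put $\pi_x=\Pi\delta_x$. Hoeffding's inequality gives $\|\pi_x\|^2=\Pi(x,x)\le p_d=2e^{-(\ln d)^2/2}$. Write

$$\Pi V\Pi-v\Pi=\sum_x(V(x)-v)\pi_x\pi_x^T .$$

The term of the origin has norm at most $Gp_d$. For the other terms we use the matrix Hoeffding inequality [5, Theorem 1.3]. It states that independent centered symmetric $n\times n$ matrices with deterministic bounds $X_i^2\preceq A_i^2$ satisfy

$$\Pr\Big(\Big\|\sum X_i\Big\|\ge s\Big)\le2n\exp\Big(-\frac{s^2}{8\|\sum A_i^2\|}\Big).$$

Here $n=2^d$ and $A_x^2=G^2p_d\pi_x\pi_x^T$, so $\|\sum A_x^2\|\le G^2p_d$. Since $p_d$ is smaller than any power of $1/d$, the first claim follows. For (10), split $\varphi(P)$ along $\Pi$ and $1-\Pi$, and use $\|V^{1/2}\Pi\|^2=\|\Pi V\Pi\|$. ∎

Atypical neighborhoods do exist, but they cannot accumulate in one place. Fix $R=\lfloor\ln^4d\rfloor$.

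**Lemma 2.** *Let $V$ be a field with $G\le d^{0.9}$ and $v\le C$. Fix $\eta>0$ and put $\omega(y)=(|P[V](y)-v|-\eta)_+$. W.h.p., for all $x$ and all $j\ge2$,*

$$\sum_{y\in\Omega_R(x)}\omega(y)\le G\ln^6d,\qquad |P^j[V](x)-v|\le2\eta .$$

*Proof.* Fix $x$, a nonempty set $U\subset\Omega_R(x)$, and signs $\sigma_y$ for $y\in U$. In each average $P[V](y)-v$, discard the origin and the neighbors of $y$ that are closer to $x$. This changes the average by at most $\beta=(R+1)G/d\le\eta/2$.

What remains of $\sum_{y\in U}\sigma_y(P[V](y)-v)$ has the form $X=\sum_wc_w(V(w)-v)$, with $\sum|c_w|\le|U|$. Also $|c_w|\le(R+1)/d$, because $w$ has at most $R+1$ neighbors closer to $x$.

Take $\zeta=1/(\beta\ln d)$. Using $e^s\le1+s+s^2$ for $|s|\le1$ and $\mathbb EV^2\le Gv$, we get $\mathbb Ee^{\zeta X}\le e^{\zeta^2\beta v|U|}$. For large $d$, therefore,

$$\Pr\big(X\ge\tfrac\eta2|U|+G\ln^6d\big)\le\exp\big(-\tfrac14\zeta\eta|U|-\tfrac12d\ln d\big).$$

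There are at most $(2(d+1)^R)^n$ signed sets of size $n$, and $\zeta\gg R\ln d$. A union bound thus excludes these events for all $x$, $U$ and signs. Choosing $U=\{\omega>0\}\cap\Omega_R(x)$, with the signs of the deviations, proves the first claim.

Averaging over $N(x)$ now gives $|P^2[V]-v|\le\eta+G\ln^6d/d\le2\eta$. Further applications of $P$ preserve this bound. ∎

## VI. The maximum eigenvalue

### A. Leading order

Fix $\lambda>qA$. Then $g_\lambda$ is a bounded field. Since $|k(s)|\le|s|$ on $[-1,1]$, Eq. (10) gives $\rho(g_\lambda K)\le m(\lambda)+o(1)$.

For the converse, use the scalar product $\langle\cdot,\cdot\rangle$ of the uniform probability measure. Since $\Pi1=1$, Lemma 1 shows that $\Pi[g_\lambda]=m(\lambda)1+o(1)$ in norm. The Rayleigh quotient $\langle g_\lambda,K[g_\lambda]\rangle/\langle1,g_\lambda\rangle$ therefore tends to $m(\lambda)$.

Thus $\rho(g_\lambda K)\to m(\lambda)$. As $m$ is strictly decreasing and $\lambda_d>q\max f\to qA$, we conclude that $\lambda_d\to\lambda_*$.

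### B. The correction in the star phase

Assume the hypotheses of (iii). Let

$$B=\{x: f(x)>b-d^{-1/2}\ln^3d\},\qquad n(x)=|N(x)\cap B| .$$

A site other than the origin belongs to $B$ with probability $p=d^{-\gamma/2+o(1)}$. The binomial tail bound gives, for fixed $\tau>0$,

$$\Pr(n(x)\ge\tau\Delta)\le2^{-(\tau+o(1))d}.$$

Put $H_\delta=\{x: n(x)\ge(1-\delta)\Delta\}$ and $H=H_{1/20}$. For fixed $\delta\in(0,1)$, the following hold w.h.p.

- **(a)** $\max n\le(1+\delta)\Delta$.
- **(b)** $|H_\delta|\le4^{\delta d}$ and $0\notin H_\delta$.
- **(c)** Distinct points of $H$ are more than $d/4$ apart.

The first two follow from the union bound and Markov's inequality. For (c), two sites share at most two neighbors, so both lie in $H$ with probability at most $2^{-1.9d+o(d)}$. There are at most $2^{1.82d}$ pairs within distance $d/4$.

For $\lambda=qb+\tau s_d$ we have

$$g_\lambda\le G=\frac{d}{\tau k_1\sqrt\Delta}\ \text{ on }\Omega,\qquad g_\lambda\le G_1=\frac{C\sqrt d}{\ln^3d}\ \text{ outside }B. \tag{11}$$

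**Lemma 3.** *Fix $\tau>0$ and $\theta\in[1,\theta_0)$. W.h.p., for every $U\subset\Omega$, the function $V=g_\lambda1_{U^c}$ satisfies*

$$\|V^{1/2}K_\theta V^{1/2}\|\le\max\Big\{rk(\theta),\ \frac\theta\tau\sqrt{D/\Delta}\Big\}+o(1),\qquad D=\max_{x\notin U}n(x).$$

*Proof.* Split the matrix into blocks along $B^c$ and $B$. The field $g_\lambda1_{B^c}$ has mean at most $r$. The field $g_\lambda1_B$ has mean $o(1)$, by dominated convergence.

Both $\varepsilon G_1$ and $\varepsilon\sqrt{G_1G}$ tend to zero. By (10), the $B^c$ block has norm at most $rk(\theta)+o(1)$, and the mixed blocks have norm $o(1)$. In the $B$ block, the terms $j\ge2$ of $K_\theta$ contribute $o(1)$, by (10) and $\varepsilon^2G\to0$.

The remaining term has norm at most $\theta k_1G/d=\theta/(\tau\sqrt\Delta)$ times the norm of the adjacency matrix $\mathsf A=dP$ on $B\setminus U$. It suffices to bound the latter by $\sqrt D+o(\sqrt\Delta)$.

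Fix $0<\sigma<\min\{1/4,(\gamma-1)/2\}$. Let $X$ consist of the points of $B\setminus U$ with $n(x)>d^{1/2-\sigma}$, and let $X'$ be the rest of $B\setminus U$. Apply Lemma 2 with $\eta=1/2$ to $2d^{1/2+\sigma}1_B$, whose mean tends to zero. Every point of $X$ has $\omega\ge1$. Each ball of radius $2$ therefore contains at most $\ell=2d^{1/2+\sigma}\ln^6d=o(\Delta)$ points of $X$.

For any set $X''$, the row sums of $1_X\mathsf A1_{X''}\mathsf A1_X$ give

$$\|1_X\mathsf A1_{X''}\|^2\le\max_{x\in X}\big(|N(x)\cap X''|+2|X\cap\Omega_2(x)|\big).$$

The $XX'$ and $XX$ blocks thus have norms at most $\sqrt{D+2\ell}$ and $\sqrt{3\ell}$. The $X'X'$ block has degrees, and hence norm, at most $d^{1/2-\sigma}$. Adding the three bounds proves the claim. ∎

Take $U=\emptyset$, $\theta=1$ and any $\tau>1$. By (a) and Lemma 3, $\rho(g_\lambda K)<1$, so $\lambda_d<qb+\tau s_d$.

For the lower bound, choose at least $2^d/(d+1)^2-1$ disjoint unit balls avoiding the origin. In each, specify the center and $\lceil(1-\delta)\Delta\rceil$ neighbors. All specified sites of one ball have $f>b-d^{-1/2}/\ln d$ with probability $2^{-(1-\delta)d+o(d)}$. W.h.p. this happens in some ball. Restricting $fM$ to that star gives

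$$\lambda_d\ge\Big(b-\frac{d^{-1/2}}{\ln d}\Big)\Big(q+(1-q)k_1\frac{\sqrt{(1-\delta)\Delta}}d\Big).$$

Since $d^{-1/2}/\ln d=o(s_d)$ and $\delta$ is arbitrary,

$$\lambda_d=qb+(1+o(1))s_d. \tag{12}$$

## VII. The stationary eigenvector: delocalized phase

Let $q<q_c$. The gap of $K$ is of order $1/d$, which is smaller than the error $\varepsilon$ in (10). Identifying the eigenvector therefore needs a finer argument.

In this section, vector norms refer to the uniform probability measure. Let $u$ be the positive multiple of $KZ$ with $\|u\|=1$. Then $u=Kgu$ and $Z\propto gu$. Moreover $g=(1+o(1))g_*$ uniformly, and $m=m(\lambda_d)\to1$. We show that $u\to1$.

**Averaging.** Let $\Pi_0$ project onto the characters with $|S|\le d/30$. Its rank is at most $2^{d/4}$. For fixed $n\ge0$, let $X$ be one of the matrices

$$X_n=g(Kg)^n,\qquad (g-m)K^2(g-m).$$

Let $\bar X$ be its expectation at fixed $\lambda$, with the origin treated like every other site. We claim that w.h.p.

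$$\|\Pi_0(X-\bar X)\Pi_0\|\le d^{-2}, \tag{13}$$

uniformly for $\lambda$ in a small fixed neighborhood of $\lambda_*$.

Changing one fitness changes $\langle\chi_S,X\chi_{S'}\rangle$ by $O(2^{-d})$, because $K$ is doubly stochastic. By the bounded differences inequality, a deviation larger than $2^{-d/3}$ has probability at most $2\exp(-c2^{d/3})$. Take a union bound over the entries and over a grid in $\lambda$ of mesh $d^{-3}$. The norm on the grid is then $O(2^{d/4-d/3})$. Both $X$ and $\bar X$ are Lipschitz in $\lambda$, uniformly in $d$, which proves (13).

**High modes.** Write $u_0=\Pi_0u$, $u_1=u-u_0$ and $K^\perp=K(1-\Pi_0)$. Then

$$u_1=K^\perp gu_1+w,\qquad w=K^\perp(g-m)u_0 .$$

The expectation of $(g-m)K^2(g-m)$ is the scalar $\operatorname{Var}(g)K^2(0,0)\le C/d$. Thus (13) gives $\|w\|^2\le C/d$.

Since $k(s)\le1-k_1(1-s)$, we have $K^\perp\preceq(1-k_1/15)\Pi+\varepsilon$. Lemma 1, applied to $g_*$, gives $g^{1/2}K^\perp g^{1/2}\preceq1-k_1/15+o(1)$. Pairing the equation for $u_1$ with $gu_1$ yields

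$$\langle u_1,gu_1\rangle\le C/d,\qquad \|u_1\|\le\|gu_1\|+\|w\|\le Cd^{-1/2}. \tag{14}$$

**Low modes.** By translation invariance, $\bar X_n$ is diagonal in the characters. Call its eigenvalues $c_n(S)$. Jensen's inequality gives $\bar X_n\ge m^{n+1}K^n$ entrywise. For $1\le|S|\le d/30$ and large $d$,

$$c_n(\emptyset)-c_n(S)=\sum_y\bar X_n(0,y)(1-\chi_S(y))\ge m^{n+1}\big(1-(1-2/d)^n\big)\ge\frac nd. \tag{15}$$

Because $\|g^{1/2}Kg^{1/2}\|=1$, we have $-g\preceq X_n\preceq g$. With (13), this gives $c_n(\emptyset)\le m+2d^{-2}$. Also $X_nu=gu$, so

$$\langle u_0,X_nu_0\rangle=\langle u_0,gu_0\rangle-\langle u_1,gu_1\rangle+\langle u_1,X_nu_1\rangle\ge m\|u_0\|^2-C/d .$$

The constant $C$ does not depend on $n$. Comparing this with (13) and (15), we obtain

$$\sum_{1\le|S|\le d/30}\langle u,\chi_S\rangle^2\le\frac{C+o(1)}n .$$

Let $d\to\infty$ and then $n\to\infty$. Together with (14), this gives $u\to1$ and proves (i). In this phase, Eq. (7) follows from the law of large numbers.

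## VIII. The stationary eigenvector: localized phases

We remove the possible centers of the population and study the descendants of each. For $V\ge0$ with $\rho(VK)<1$, define the *cloud* of $x$ by

$$Y_x=\sum_{n\ge0}(VK)^n\delta_x .$$

### A. Mass of a cloud

A spectral bound controls $Y_x$ in $\ell^2$. Populations are measured in $\ell^1$, and the direct conversion loses a factor $2^{d/2}$. The next lemma avoids this loss.

**Lemma 4.** *Fix $\theta\in(1,\theta_0)$ and $\kappa<1$. Let $W$ be a field with $G\le d^{0.9}$ and mean at most $r$, where $rk(\theta)<\kappa$. W.h.p., every $0\le V\le W$ with $\|V^{1/2}K_\theta V^{1/2}\|\le\kappa$ satisfies*

$$\sum_y\theta^{|y-x|}Y_x(y)\le d^3\quad\text{for all }x. \tag{16}$$

*Proof.* Let $Q$ be the matrix $K_\theta V$. The left side of (16) is at most $\sum_n(Q^n1)(x)$. Lemma 2 for $W$, with small $\eta$, gives $Q1\le\kappa+C\omega$. By induction,

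$$Q^n1\le\kappa^n+C\sum_{j<n}\kappa^{n-1-j}Q^j\omega .$$

The spectral hypothesis bounds the entries of $Q^j$ by $CG\kappa^j$. Sites in $\Omega_R(x)$ therefore contribute at most $CG^2\kappa^j\ln^6d$ to $(Q^j\omega)(x)$. The other sites require more than $R$ mutations, and contribute at most

$$G^{j+1}k(\theta_0)^j(\theta/\theta_0)^R .$$

This is below $\kappa^j$ for $j\le n_0=\lceil\ln^2d\rceil$.

Hence $\|Q^n1\|_\infty\le d^2\kappa^n$ for $n\le n_0$, and in particular $\|Q^{n_0}1\|_\infty\le1/2$. These quantities are submultiplicative in $n$, so their sum is at most $Cd^2$. ∎

### B. There is only one center

In the master phase, put $H=\{0\}$, $x_0=0$, $V=g1_{H^c}$ and $W=g_*1_{H^c}$. Since $\lambda_d>qa$, we have $V\le W$. By (10), Lemma 4 applies for $\theta$ close to $1$. Equation (8) gives $Z=Z(0)Y_0$.

In the star phase, take $H$ as in Sec. VI. For $\lambda$ in

$$J=\{qb+\tau s_d:\ 0.99\le\tau\le1.01\},$$

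put $V=g_\lambda1_{H^c}$. Since $\sqrt{0.95}<0.99$, Lemma 3 gives fixed $\theta>1$ and $\kappa<1$ for which Lemma 4 applies at $\tau=0.99$. By monotonicity it applies throughout $J$.

Let $\Gamma=K(1-VK)^{-1}$, so that $\Gamma(y,x)=(KY_x)(y)$. By (16) and (c), with $c=(\ln\theta)/10$,

$$\sum_{y\in H\setminus\{x\}}\Gamma(y,x)\le e^{-2cd}\qquad(x\in H). \tag{17}$$

By (12), $\lambda_d\in J$. At this value, (8) becomes

$$Z=\sum_{x\in H}Z(x)Y_x,\qquad E_xZ(x)=\sum_{y\in H\setminus\{x\}}\Gamma(x,y)Z(y)\quad(x\in H), \tag{18}$$

where $E_x=1/g(x)-\Gamma(x,x)$. We show that at most one $E_x$ is exponentially small. Fix $\delta<1/20$ with $16^\delta\le e^{c/2}$.

First let $x\in H\setminus H_\delta$. Lemma 3, with $\tau$ slightly below $1$, gives $\rho(g1_{H_\delta^c}K)\le\kappa'$ for a fixed $\kappa'<1$. Put $V'=V+g(x)\delta_x\le g1_{H_\delta^c}$. Then

$$V'KY_x=Y_x-\delta_x+g(x)\Gamma(x,x)\delta_x\ \ge\ \min\{1,g(x)\Gamma(x,x)\}\,Y_x .$$

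It follows that $g(x)\Gamma(x,x)\le\kappa'$, so $E_x\ge(1-\kappa')/G$.

For $x\in H_\delta$ we use a Wegner-type argument [6]. Put

$$\hat f_x(\lambda)=\frac{\lambda}{q+(1-q)\Gamma(x,x)},$$

and call $x$ *resonant* at $\lambda$ if $|f(x)-\hat f_x(\lambda)|\le e^{-cd}$. Since $E_x=\frac{\lambda_d}{1-q}\big(1/f(x)-1/\hat f_x\big)$, a nonresonant site has $|E_x|\ge e^{-cd}/C$.

Condition on $B$ and on the fitnesses outside $H$. These data determine $H$, $H_\delta$ and the functions $\hat f_x$. They also determine whether (b) and the bound $\|V^{1/2}KV^{1/2}\|\le\kappa$ hold, and we assume that they do.

The identity $\partial_\lambda\Gamma=\Gamma(\partial_\lambda V)\Gamma$ and the bound $\|\Gamma\|\le1+G/(1-\kappa)$ show that $\hat f_x$ has Lipschitz constant at most $d^C$ on $J$. The $f(x)$, $x\in H$, are conditionally independent, with densities at most $C/\min\{p,1-p\}\le d^C$.

Use a grid in $J$ of mesh $e^{-cd}$. The conditional probability that two sites of $H_\delta$ are resonant at a common $\lambda\in J$ is at most

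$$16^{\delta d}\,e^{cd}\,(d^Ce^{-cd})^2\le d^{2C}e^{-cd/2}.$$

W.h.p., therefore, all sites of $H$ except at most one have $|E_x|\ge e^{-cd}/C$ at $\lambda_d$. By (17) and (18), these sites together carry at most a fraction $Ce^{-cd}$ of $\sum_HZ>0$. So there is exactly one exceptional site, which we call $x_0$. Equation (18) gives $E_{x_0}\le2e^{-2cd}$. With (11), (12) and (16), we obtain

$$\|Z-Z(x_0)Y_{x_0}\|_1\le Cd^3e^{-cd},\qquad \Gamma(x_0,x_0)\ge(1-o(1))\frac{k_1\sqrt\Delta}d. \tag{19}$$

### C. Shape of the cloud

We now treat both phases at $\lambda=\lambda_d$. Write $Y=Y_{x_0}$ and $Y'=Y-\delta_{x_0}$. In the star phase let $W=g_{qb+s_d}$. In both phases, $V=(1+o(1))W1_{H^c}$ uniformly.

Let $G$ bound $V$ and $W$. In the master phase $G=O(1)$ and $\|Y\|_1\ge1$. In the star phase $G\sim d/(k_1\sqrt\Delta)$, and (19) gives $\|Y\|_1\ge d\,\Gamma(x_0,x_0)\ge(1-o(1))k_1\sqrt\Delta$. In both cases,

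$$G^2\ln^6d/d=o\big(\|Y\|_1^{1/2}\big). \tag{20}$$

**Lemma 5.** *Let $0\le h\le1$ be continuous, $z\in(0,1]$, $\phi(x)=h(f(x))z^{|x-x_0|}$ and $r_h=\mathbb E[g_*h(f)]$. Then*

$$\sum_x\phi(x)Y'(x)=K[V\phi](x_0)+r_hk(z)\sum_xz^{|x-x_0|}Y'(x)+o(\|Y\|_1). \tag{21}$$

*Proof.* We first bound $Y'$ pointwise. Put $y_1=VK\delta_{x_0}\le G/d$. Then

$$Y'=y_1+V^{1/2}\big(1-V^{1/2}KV^{1/2}\big)^{-1}V^{1/2}Ky_1 .$$

By (9), $Ky_1\le3G/d^2$ away from $x_0$. Since $V(x_0)=0$,

$$\|V^{1/2}Ky_1\|_2^2\le\frac{3G}{d^2}\|VKy_1\|_1\le\frac{3G}{d^2}\|Y\|_1 .$$

The inverse above has norm at most $1/(1-\kappa)$, so

$$\max Y'\le C(G/d)\|Y\|_1^{1/2}. \tag{22}$$

Next, $Y'=VK\delta_{x_0}+VKY'$ gives

$$\sum_x\phi(x)Y'(x)=K[V\phi](x_0)+\sum_yY'(y)K[V\phi](y).$$

By (16), sites outside $\Omega_R(x_0)$ contribute at most $Gd^3\theta^{-R}=o(1)$.

Let $y\in\Omega_R(x_0)$. A walk of $j$ steps from $y$ increases the distance from $x_0$ by exactly $j$, except with probability at most $j(R+j)/d$. The exceptional walks contribute $O(GR/d)=o(1)$ to $K[V\phi](y)$.

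The points of $H$ are well separated, so $\sum_{x\in H}K(y,x)\le2/d$. We may thus restore the sites of $H$ at a cost $O(G/d)$. Lemma 2 for the field $Wh(f)$, whose mean tends to $r_h$, now gives

$$K[V\phi](y)=r_hk(z)z^{|y-x_0|}+O(\eta+\omega(y))+o(1).$$

Finally, Lemma 2, (22) and (20) give $\sum_{y\in\Omega_R(x_0)}Y'(y)\omega(y)=o(\|Y\|_1)$. Letting $\eta\downarrow0$ proves (21). ∎

**Master phase.** By Hoeffding's inequality, $\omega(0)=0$ w.h.p. The last estimate for $K[V\phi]$ then gives $K[V\phi](0)\to r_hk(z)$. Equation (21) with $h=1$, first at $z=1$ and then at general $z$, yields

$$\sum_xz^{|x|}Y(x)\to\frac1{1-rk(z)} .$$

Normalizing gives the distribution in (4), and taking $z=1$ with general $h$ gives (7). The coefficient of $z$ shows that $\sum_{N(0)}Y\to rk_1$. By (9),

$$\frac{\lambda_d-qa}{(1-q)a}=\frac1{g(0)}=(KY)(0)=\frac{k_2+rk_1^2+o(1)}d .$$

This completes (ii).

**Star phase.** Put $L=N(x_0)\cap B$ and $\Sigma=(k_1/d)\sum_{x\in L}g(x)$. By (a), $|L|\le(1+o(1))\Delta$, and so $\Sigma\le(1+o(1))\sqrt\Delta$.

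In $K[V\phi](x_0)$, the terms $j\ge2$ contribute $O(1)$ by Lemma 2. Neighbors outside $B$ contribute at most $G_1=o(\sqrt\Delta)$. Hence

$$K[V\phi](x_0)=zh(b)\Sigma+o(\sqrt\Delta). \tag{23}$$

With $h=z=1$, Eq. (21) gives $(1-r)\|Y\|_1=\Sigma+o(\sqrt\Delta)$.

By (9), the mass of $VKY'$ on $N(x_0)$ is at most $3G\|Y\|_1/d=o(\sqrt\Delta)$. Therefore

$$\big\|Y1_{N(x_0)}-(k_1/d)\,g1_L\big\|_1=o(\sqrt\Delta). \tag{24}$$

Using (9) once more,

$$\Gamma(x_0,x_0)=(KY)(x_0)=\frac{k_1}d\big(\Sigma+o(\sqrt\Delta)\big).$$

Comparison with (19) forces $\Sigma\sim\sqrt\Delta$. The upper bounds on $|L|$ and on $g$ must then both be saturated:

$$|L|\sim\Delta,\qquad \sum_{x\in L}(G-g(x))=o(G\Delta),\qquad \|Y\|_1\sim\frac{\sqrt\Delta}{1-r}.$$

With (19) and (24), these give (5). Inserting (23) into (21) gives (6) and (7). By (22), $\max Y'\to0$, while $Y(x_0)=1$. So $x_0$ is indeed the most frequent sequence, and the theorem is proved. ∎

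## IX. Critical behavior

The limiting distance from the center is a sum of a geometric number of mutation steps, plus one in the star phase. Its standard deviation $\xi_\perp$ is asymptotic to $k'(1)/(1-r)$ as $r\uparrow1$. By (3),

$$\xi_\perp\sim\frac{k'(1)\,q_c}{I(A)}\,\frac1{q-q_c}\qquad(q\downarrow q_c).$$

Thus $\nu_\perp=1$ in both localized phases.

The order of the transition does depend on the disorder. For $q>q_c$ we have $\lambda_*=qA$. For $q<q_c$ we have $\lambda_*=qy$, with

$$\frac{dy}{dq}=-\Big[(1-q)^2\,\mathbb E\frac f{(y-f)^2}\Big]^{-1}.$$

When $q_c<1$, the derivative of $\lambda_*$ therefore jumps at $q_c$ **if and only if** $\mathbb E(A-f)^{-2}<\infty$. This holds for $a>b$, and in the star phase for $\gamma>2$.

For $a\le b$ and $1<\gamma<2$ the derivative is continuous. Splitting the values of $b-f$ into dyadic ranges gives

$$I(b)-I(b+s)=\mathbb E\frac{fs}{(b-f)(b-f+s)}=s^{\gamma-1+o(1)},$$

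and hence

$$\lambda_*-qb=(q_c-q)^{1/(\gamma-1)+o(1)}\qquad(q\uparrow q_c).$$

For example, the density $\gamma(1-f)^{\gamma-1}$ on $(0,1)$ has $q_c=1/\gamma$. With $\gamma=3/2$ there is a continuous transition at $q_c=2/3$.

## X. Comparison with previous results and conclusions

For a flat background $f=1$ and $K=P$, we have $q_c=1/a$ and $r=(1-q)/(q(a-1))$. Equation (4) becomes a geometric law, with

$$\lambda_d=qa+\frac{a(1-q)^2}{q(a-1)d}+o(1/d).$$

These are the threshold, the limiting distribution and the first correction found in [2]. In general, Jensen's inequality gives $q_c\ge\mathbb Ef/A$, strictly unless the background is flat. Replacing a rugged background by its mean thus underestimates the fidelity required.

Later exact results include maximum principles and explicit distributions for landscapes that depend on the distance from one sequence [7, 8]. For independent fitnesses, the random energy model was analyzed heuristically in [9]. Avena, Gün and Hesse [10] proved single-site localization for parallel mutation and selection, when the highest peaks grow like $d$ at bounded mutation rate. Manai and Warzel [4] proved the transition between a nearly constant and a single-site ground state, including an $\ell^1$ estimate for the latter. In their scaling the typical disorder is small compared with the mutation term. Here it is of the same order, so it changes the threshold and can change the nature of the localized state. Waclaw [11] studied bounded disorder numerically and pointed out the lack of a systematic theory of localization on the hypercube.

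The criterion (2) and the fitness law (7) have the form found by Kingman [3] for his model without geometry. Blanchet and Zhang [12] study first-passage times for branching walks in an i.i.d. environment on the cube. We have not compared their results with ours in detail, and claim no priority for the leading-order growth rate. The idea that a large star can determine the top eigenvalue is known from Soshnikov and Sudakov [13], who treat bond percolation on the cube.

To our knowledge, the description of the stationary population at this strength of disorder is new. It has three main features.

1. Beyond the threshold the population converges to the explicit profile $2^{-d}g_*$. Around a dominant master sequence it obeys (4). Neither statement needs any regularity of the fitness law.
2. Without a dominant master sequence, and under hypothesis 3, the condensate is spread evenly over about $(2\ln2/\gamma)\,d/\ln d$ neighbors of one sequence. The whole population stays at distance of order one from this center, although the frequency of the center tends to zero.
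3. The exponent $\nu_\perp=1$ is unchanged by the disorder, whereas the transition is of first order exactly when $\mathbb E(A-f)^{-2}$ is finite.

We have not determined the eigenvector at $q=q_c$, nor the localized state for $a\le b$ when hypothesis 3 fails. Correlated landscapes are also outside the scope of the theorem.
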